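\documentclass[prb,aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Causal horizon of the Kibble--Zurek mechanism in a trapped
ferromagnetic Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin vortex formation in a slow quench of a trapped spin-1 condensate is
studied analytically within its long-wavelength critical theory.
The linearized correlation function is obtained exactly for an arbitrary
trap.
For a harmonic trap and weak noise, it yields the winding-number variance and
the vortex density in closed form.
Vortex formation does not stop on the circle where the critical point moves at
the spin-wave velocity, as the usual causality criterion predicts, but
continues out to an explicit horizon.
The nonlinear field is proved to carry the same winding numbers up to this
horizon, even after the trap center has saturated.
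The exponent of the correlation length changes from $1/3$ to $1/5$ on the
sonic circle, and the vortex number crosses over from a power law in the
quench time to a stretched exponential.
Radii comparable to the cloud size and a plug potential are also discussed.
\end{abstract}

\maketitle

\section{Introduction}

When a continuous phase transition is crossed in a finite time, distant
regions break the symmetry independently, and topological defects remain where
their choices do not match~\cite{Kibble,Zurek}.
This Kibble--Zurek (KZ) mechanism predicts a defect density that is a power of
the quench time $\tau_{\rm Q}$.
In an inhomogeneous system the critical point travels through the sample, and
defects are expected only where it outruns the relevant
sound~\cite{Volovik,DLZ,Zurek09,CKZ}.
For harmonic traps this criterion leads to steeper power laws with
undetermined prefactors~\cite{CRP,Gomez}, and it has been examined in
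simulations~\cite{Sabbatini} and experiments~\cite{Kim}.
Exact solutions are known for fronts of constant velocity~\cite{DR,Agarwal}.
In the Ising chain, for example, no defects are produced by a subsonic
front~\cite{DR}.

A spin-1 Bose--Einstein condensate (BEC) undergoes such a transition when the
quadratic Zeeman energy is lowered~\cite{Sadler}.
The uniform case is well
understood~\cite{Lamacraft,Uhlmann,Damski,Saito07}.
In particular, Lamacraft~\cite{Lamacraft} derived the critical theory and its
exact linearized correlation function.
The logarithmic dependence of defect densities on the noise is known from the
work of Moro and Lythe~\cite{Moro}.

Saito, Kawaguchi, and Ueda~\cite{SKU} simulated the trapped BEC.
They found that the variance of the spin winding number on a circle of radius
$r$ follows $\langle w^2(r)\rangle\propto\tau_{\rm Q}^{-1/3}$ for fast ramps.
For slow ramps the vortices are pushed outward and the variance drops steeply.
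They located the change by comparing the velocity $v_{\rm m}$ of the critical
point with the spin-wave velocity $v_{\rm s}$, and they restored the power law
with a plug potential.
Neither the prefactor nor the form of the breakdown was derived.

In the present paper we solve the problem of the decelerating front in the
weak-noise limit.
We obtain $\langle w^2(r)\rangle$ and the vortex density on both sides of the
circle $v_{\rm m}=v_{\rm s}$ [Eqs.~(\ref{w2}) and (\ref{nv})].
The condition $v_{\rm s}/v_{\rm m}<1$ is replaced by
$v_{\rm s}/v_{\rm m}<\sigma_*\coth\sigma_*$, where $\sigma_*$ solves
Eq.~(\ref{horizon}).
For sufficiently slow ramps, nearly all vortices appear where the usual
criterion forbids them.
We also find a new scaling law on the sonic circle, and we prove that the
nonlinearity does not change the winding numbers inside the horizon.

Section~\ref{s:bogo} derives the correlation function.
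Sections~\ref{s:front} and \ref{s:vort} treat the harmonic trap, and
Sec.~\ref{s:nl} bounds the effect of the nonlinearity.
Section~\ref{s:finite} gives a formal extension to the whole cloud, and
Sec.~\ref{s:plug} treats the plug.
Section~\ref{s:conc} summarizes the results and their limitations.

\section{Bogoliubov analysis of spin correlations in a trap}
\label{s:bogo}

We consider a two-dimensional spin-1 BEC of atoms of mass $M$ with
spin-dependent coupling $c_1<0$.
It is prepared in the polar state with Thomas--Fermi density $n(r)$.
The local critical value of the quadratic Zeeman energy is
$q_{\rm c}(r)=2|c_1|n(r)$, and its maximum is $q_0$.
The ramp $q(t)=q_0(1-t/\tau_{\rm Q})$ starts well above $q_0$.
With $\hat\varepsilon=-\hbar^2\nabla^2/(2M)$, the linearized
Gross--Pitaevskii equation is
\begin{equation}
i\hbar\partial_t\psi_{\pm1}=(\hat\varepsilon+q+c_1n)\psi_{\pm1}
+c_1n\psi_{\mp1}^* .
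\end{equation}
The transverse magnetization $F_+$ is proportional to
$X=\psi_1^*+\psi_{-1}$.
Eliminating $\psi_1^*-\psi_{-1}$, we obtain
\begin{equation}\label{full}
\hbar^2\partial_t\left[(\hat\varepsilon+q)^{-1}\partial_tX\right]
=-(\hat\varepsilon+q-q_{\rm c})X .
\end{equation}

Near the transition and at long wavelengths, $\hat\varepsilon+q$ on the left
can be replaced by $q_0$.
We add the cubic term that reproduces the equilibrium magnetization
$|F_+|^2/n^2\simeq2(q_{\rm c}-q)/q_{\rm c}$, and measure time and length in
units of
\begin{equation}
\hat t=\left(\frac{\hbar^2\tau_{\rm Q}}{q_0^2}\right)^{1/3},\qquad
\hat\xi=\sqrt{\frac{q_0}{2M}}\,\hat t .
\end{equation}
The result is the critical theory of Ref.~\cite{Lamacraft} with a
position-dependent mass,
\begin{equation}\label{KG}
\partial_t^2\phi-\nabla^2\phi+(U-t)\phi+g|\phi|^2\phi=0 ,
\end{equation}
where $\phi\propto F_+$ and $U=(\tau_{\rm Q}/\hat t)(1-q_{\rm c}/q_0)$.
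We normalize $\phi$ so that its initial noise is that of the vacuum.
Then $g=(8M|c_1|/\hbar^2)(q_0\tau_{\rm Q}/\hbar)^{1/3}$, and a weaker seed is
equivalent to a smaller $g$.

For a harmonic trap of Thomas--Fermi radius $R$ we have $U=br^2$, with
\begin{equation}
b=\left(\frac{\tau_{\rm Q}}{\tau_{\rm c}}\right)^{4/3}
\left(\frac{\xi_{\rm s}}{R}\right)^{2/3}.
\end{equation}
Here $\xi_{\rm s}=\hbar/\sqrt{2Mq_0}$ is the spin healing length, and
$\tau_{\rm c}=R\sqrt{2M/q_0}$ is the breakdown time estimated in
Ref.~\cite{SKU}.
The terms dropped in Eq.~(\ref{KG}) vanish as $\xi_{\rm s}/R\to0$ at fixed
$b$, $r$, and $t$.
Equation~(\ref{KG}) thus describes the central part of a large cloud for
$\tau_{\rm Q}\gg\tau_{\rm c}$, and we adopt it as our model.

Let $\lambda_j$ and $Y_j(\bm r)$ be the eigenvalues and real orthonormal
eigenfunctions of $H=-\nabla^2+U$.
For $g=0$ each mode obeys the Airy equation.
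The solution that starts from the vacuum, in the Wigner representation, is
\begin{equation}\label{phi0}
\phi_0=\sum_j\left[\alpha_ja(t-\lambda_j)+\beta_j^*a^*(t-\lambda_j)\right]
Y_j(\bm r).
\end{equation}
Here $a=\sqrt{\pi/2}\,({\rm Bi}+i\,{\rm Ai})$, and $\alpha_j$, $\beta_j$ are
independent complex Gaussian variables of variance $1/2$.
We use the identity~\cite{DLMF}
\begin{equation}\label{P}
P(z)\equiv|a(z)|^2=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\,
e^{zs-s^3/12}.
\end{equation}
The correlation function
$K=\langle\phi_0(\bm r,t)\phi_0^*(\bm r',t)\rangle$ is the kernel of
$P(t-H)$, so that
\begin{equation}\label{K}
K=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\,e^{ts-s^3/12}
\langle\bm r|e^{-sH}|\bm r'\rangle .
\end{equation}
This is exact for any trap.
For $U=0$ it is the formula of Ref.~\cite{Lamacraft}.
For $U=br^2$, Mehler's formula gives
\begin{eqnarray}\label{Mehler}
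\langle\bm r|e^{-sH}|\bm r'\rangle&=&\frac{\sqrt b}{2\pi\sinh2\sigma}
\exp\biggl[-\frac{\sqrt b}{2}(r^2+r'^2)\tanh\sigma\nonumber\\
&&\qquad-\frac{\sqrt b\,|\bm r-\bm r'|^2}{2\sinh2\sigma}\biggr],
\end{eqnarray}
where $\sigma=\sqrt b\,s$.

We need two standard facts about circular complex Gaussian fields with real
covariance.
First, let $C(\theta)$ be the normalized correlation function along a circle.
The covariance of the phase gradients is
$\frac12(\ln C)''\ln(1-C^2)$~\cite{Rice,Buckley}.
Integrating by parts, we find that the winding number
$w=(2\pi)^{-1}\oint d\arg\phi_0$ has variance
\begin{equation}\label{rice}
\langle w^2\rangle=\frac{1}{2\pi}\int_{-\pi}^{\pi}
\frac{C'(\theta)^2}{1-C(\theta)^2}\,d\theta .
\end{equation}
Second, the density of zeros on a surface is
$\sqrt{\det\Lambda}/(2\pi)$~\cite{Halperin,Berry}.
Here $\Lambda_{\mu\nu}=\partial_\mu\partial'_\nu\ln K$ is evaluated at
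coincident points, with derivatives along the surface.

\section{Analytical results}

As in Ref.~\cite{SKU}, the winding number at each radius is read when the
magnetization there reaches a threshold.
We take the threshold to be $\langle|\phi_0|^2\rangle=e^L$, up to a power of
$L$.
Saturation occurs at $|\phi|^2\sim t/g$, and we require
\begin{equation}\label{weak}
g\le e^{-(1+\epsilon)L}
\end{equation}
for some fixed $\epsilon>0$.
Thus $L$ may be any fixed fraction of $\ln(1/g)$ smaller than one.
The weak-noise limit is $L\to\infty$ at a fixed value of
\begin{equation}\label{s0}
\sigma_0=\sqrt b\,(6L)^{1/3}
=\left(\frac{6L\xi_{\rm s}}{R}\right)^{1/3}
\left(\frac{\tau_{\rm Q}}{\tau_{\rm c}}\right)^{2/3}.
\end{equation}
The relevant $r$ and $t$ are then $O(L^{2/3})$.
Limits of small or large $\sigma_0$ are taken afterward, and dependences on
$\tau_{\rm Q}$ are quoted at fixed $L$.

To make $\phi_0$ smooth, we keep only modes with
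$\lambda_j\le\lambda_{\rm max}$, where $\lambda_{\rm max}$ lies between $L$
and a fixed power of $L$.
The part $s<1$ of Eq.~(\ref{P}) is at most $e^{\max(z,0)}$, and the part
$s>1$ is $O(e^z)$ for $z<0$.
The covariances of the smoothed field and its derivatives are therefore given
by Eq.~(\ref{K}) restricted to $s>1$, with an error $e^{O(L^{2/3})}$.
This is negligible compared with $e^L$.

\subsection{Magnetization front in a harmonic trap}
\label{s:front}

The critical point lies on the line $\delta\equiv t-br^2=0$, and the
spin-wave velocity is unity.
Hence
\begin{equation}
\eta\equiv\frac{v_{\rm s}}{v_{\rm m}}=2br ,
\end{equation}
which is $2\tau_{\rm Q}r/(\tau_{\rm c}R)$ in laboratory units.
We write $T=\tanh\sigma$.
At $\bm r=\bm r'$, the exponent in Eqs.~(\ref{K}) and (\ref{Mehler}) and its
second derivative are
\begin{eqnarray}
\Psi(s)&=&ts-\frac{s^3}{12}-\sqrt b\,r^2T ,\\
\Psi''(s)&=&-\frac{sD}{2},\qquad D=1-\frac{\eta^2T(1-T^2)}{\sigma}.
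\label{D}
\end{eqnarray}
Since $D$ increases with $\sigma$, the function $\Psi$ has at most one
interior maximum.
Let $\Phi(r,t)=\max_{s\ge0}\Psi(s)$.
For $\delta>0$ we have $\Psi'(0)=\delta>0$, so the maximum is interior and
nondegenerate.

Because $\Psi$ is $b^{-3/2}\propto L$ times a function of $\sigma$, $\eta$,
and $bt$, Laplace's method applies.
It shows that $\langle|\phi_0|^2\rangle$ is $e^\Phi$ up to a power of $L$.
The weight in Eq.~(\ref{K}) concentrates at the maximum, with
${\rm Var}(s)\simeq2/(sD)$.

The condition $\Psi'=0$ reads
\begin{equation}\label{saddle}
\delta=\frac{s^2}{4}(1-u^2),\qquad u\equiv\frac{\eta T}{\sigma}.
\end{equation}
At the maximum, $\partial_t\Phi=s$ and $\partial_r\Phi=-us$, so that
\begin{equation}\label{HJ}
(\partial_t\Phi)^2-(\partial_r\Phi)^2=4\delta .
\end{equation}

We call the surface $\Phi=L$ the magnetization front.
It is delayed with respect to the critical line, as in other slow passages
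through a bifurcation~\cite{Kaper}, and it moves with velocity $1/u$.
Eliminating $t$ from $\Psi=L$ with Eq.~(\ref{saddle}), we obtain
\begin{equation}\label{front}
\sigma^3-\frac32\eta^2\left[T-\sigma(1-T^2)\right]=\sigma_0^3 .
\end{equation}
The left-hand side vanishes at $\sigma=0$, has $\sigma$-derivative
$3\sigma^2D$, and decreases with $\eta$.
Equation~(\ref{front}) therefore has a unique positive root $\sigma(\eta)$,
which increases from $\sigma(0)=\sigma_0$.

By Eq.~(\ref{saddle}), the front is supersonic ($u<1$) exactly as long as it
lags behind the critical line ($\delta>0$).
The condition $u<1$ means $\eta<\sigma\coth\sigma$.
By Eq.~(\ref{front}), this is equivalent to $Z(\sigma)<\sigma_0^3$, where
\begin{equation}
Z(\sigma)=\sigma^3-\frac32\sigma^2\coth\sigma
+\frac{3\sigma^3}{2\sinh^2\sigma}.
\end{equation}
We have $Z(0)=0$ and
$Z'=3\sigma(\sigma\coth\sigma-1)(\sigma\coth\sigma)'>0$.
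The front is thus supersonic precisely for $\eta<\eta_*$, where
\begin{equation}\label{horizon}
\eta_*=\sigma_*\coth\sigma_*,\qquad Z(\sigma_*)=\sigma_0^3 .
\end{equation}
We call the circle $\eta=\eta_*$ the horizon.
It always lies outside the sonic circle $\eta=1$.
Using $Z\simeq2\sigma^5/15$ for small $\sigma$ and
$Z\simeq\sigma^3-3\sigma^2/2$ for large $\sigma$, we find
\begin{equation}
\eta_*\simeq\begin{cases}
1+\frac13\left(\frac{15}{2}\sigma_0^3\right)^{2/5}&(\sigma_0\ll1),\\[3pt]
\sigma_0+\frac12&(\sigma_0\gg1).
\end{cases}
\end{equation}
For slow ramps the horizon radius shrinks as $\tau_{\rm Q}^{-1/3}$, whereas
the sonic radius shrinks as $\tau_{\rm Q}^{-1}$.

\subsection{Winding number and vortex number}
\label{s:vort}

Consider a circle on the front with $0<\eta\le\eta_*$.
By Eq.~(\ref{Mehler}), $C(\theta)$ is an average over $s$ of
$e^{-\kappa(1-\cos\theta)}$, where $\kappa=\sqrt b\,r^2/\sinh2\sigma$ is of
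order $L$.
Values of $\sigma$ outside any fixed neighborhood of the maximum have a weight
exponentially small in $L$.
They cannot affect Eq.~(\ref{rice}) even near $\theta=0$, because the
Cauchy--Schwarz inequality bounds the integrand by $-C''(0)=O(L)$.
We may thus put $C=e^{-\kappa\theta^2/2}$ and use
\begin{equation}
\int_{-\infty}^\infty\frac{y^2\,dy}{e^{y^2}-1}
=\frac{\sqrt\pi}{2}\zeta(3/2).
\end{equation}
Since $\hat\xi^2/\sqrt b=R\xi_{\rm s}$, the result in laboratory units is
\begin{equation}\label{w2}
\langle w^2(r)\rangle=\frac{\zeta(3/2)}{4\sqrt\pi}\,\frac{r}{\ell},\qquad
\ell^2=R\xi_{\rm s}\sinh2\sigma ,
\end{equation}
with $\sigma$ given by Eq.~(\ref{front}) and a relative error that vanishes as
$L\to\infty$.
The constant $\zeta(3/2)$ is familiar from the zeros of Gaussian analytic
functions~\cite{Forrester}.
The effect of the trap is contained in the correlation length $\ell$.

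For $\sigma_0\ll1$, Eq.~(\ref{front}) becomes
\begin{equation}\label{small}
(1-\eta^2)\sigma^3+\frac45\eta^2\sigma^5=\sigma_0^3 .
\end{equation}
Inside the sonic circle the cubic term dominates, and
\begin{equation}\label{super}
\langle w^2(r)\rangle=\frac{\zeta(3/2)}{4\sqrt{2\pi}}\,\frac{r}{\hat\xi}
\left(\frac{1-\eta^2}{6L}\right)^{1/6}.
\end{equation}
This is the $\tau_{\rm Q}^{-1/3}$ law, now with its prefactor.
The factor $(1-\eta^2)^{1/6}$ is the analog of the Lorentz factor found in
Ref.~\cite{DR}.

Equation~(\ref{super}) would vanish at $\eta=1$, but it fails in the layer
$|1-\eta^2|\lesssim\sigma_0^{6/5}$.
On the sonic circle itself the quintic term gives
\begin{equation}\label{sonic}
\ell=\sqrt{2R\xi_{\rm s}}\left(\frac54\sigma_0^3\right)^{1/10}
\propto\tau_{\rm Q}^{1/5},
\end{equation}
in place of the KZ law $\ell\propto\tau_{\rm Q}^{1/3}$.

For $\sigma_0\gg1$ we have $\sigma\simeq\sigma_0+\eta^2/(2\sigma_0^2)$.
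Then $\langle w^2\rangle/r$ is proportional to
$\exp[-\sigma_0-\eta^2/(2\sigma_0^2)]$, which decays as a stretched
exponential in $\tau_{\rm Q}$.

To count vortices on the front, we also need time derivatives.
From $a''=za$ we obtain ${\rm Re}(a'a^*)=P'/2$ and $|a'|^2=P''/2-zP$.
After an integration by parts, these correspond to inserting $s/2$ and
$s^2/4-1/(2s)$, respectively, in Eq.~(\ref{P}).
Differentiating $\ln K$ then gives, to leading order,
\begin{eqnarray}
\Lambda_\perp&=&\frac{\sqrt b}{\sinh2\sigma}=\frac{\sqrt b\,(1-T^2)}{2T},
\nonumber\\
\Lambda_{rr}&=&\Lambda_\perp+\frac{\eta^2(1-T^2)^2}{4}{\rm Var}(s)
=\frac{\Lambda_\perp}{D},\nonumber\\
\Lambda_{rt}&=&-\frac{\eta(1-T^2)}{4}{\rm Var}(s)=-u\Lambda_{rr},\nonumber\\
\Lambda_{tt}&=&\frac14{\rm Var}(s)-\frac{1}{2s}=u^2\Lambda_{rr}.
\label{Lam}
\end{eqnarray}
Here $\perp$ denotes the azimuthal direction, whose cross terms vanish by
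symmetry.

The $(r,t)$ block has rank one.
Hence $(\partial_t+u\partial_r)\phi_0=0$ at a zero of $\phi_0$, to leading
order, and the vortices drift outward with velocity $u$.
An outward motion was observed in Ref.~\cite{SKU}.
We see that it is present already in the linear stage, and that the drift
velocity equals the front velocity $1/u$ at the horizon.

Along the front $dt/dr=u$, so the radial element of $\Lambda$ on this surface
is $\Lambda_{rr}+2u\Lambda_{rt}+u^2\Lambda_{tt}=(1-u^2)^2\Lambda_{rr}$.
The number of vortices overtaken by the front per unit laboratory area is
therefore
\begin{equation}\label{nv}
n_{\rm v}(r)=\frac{1-u^2}{2\pi\ell^2\sqrt D}.
\end{equation}
It is positive on and beyond the sonic circle, and it vanishes at the horizon.
The mean number of vortices formed inside the horizon is
\begin{equation}\label{N}
N_{\rm v}=\frac{3L}{2\sigma_0^3}\int_0^{\eta_*}
\frac{(1-u^2)\,\eta\,d\eta}{\sqrt D\,\sinh2\sigma}.
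\end{equation}

Since $\sigma(1-T^2)\le T$, we have $D\ge1-u^2$.
The integrand is thus bounded by $\eta/\sinh2\sigma_0$, which allows us to
take limits under the integral.
For $\sigma_0\to0$ we use $u\to\eta$, $D\to1-\eta^2$, and
$\int_0^1\eta(1-\eta^2)^{5/6}d\eta=3/11$.
For $\sigma_0\to\infty$ we put $\eta=\sigma_0y$, so that $u\to y$ and
$D\to1$, and use $\int_0^12y(1-y^2)e^{-y^2}dy=1/e$.
The results are
\begin{equation}\label{Nlim}
N_{\rm v}\simeq\begin{cases}
\dfrac{9L}{44\,\sigma_0^4}&(\sigma_0\ll1),\\[8pt]
\dfrac{3L}{2e\,\sigma_0}\,e^{-2\sigma_0}&(\sigma_0\gg1).
\end{cases}
\end{equation}

The first line is proportional to $\tau_{\rm Q}^{-8/3}$, the exponent
predicted in Ref.~\cite{CRP} for $\nu=1/2$ and $z=1$.
Its value is $6/11$ of the estimate obtained by filling the sonic disk with
the homogeneous density.
In the second line, the sonic disk contains only a fraction
$O(\sigma_0^{-2})$ of the vortices.
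The crossover occurs at
$\tau_{\rm Q}\sim\tau_{\rm c}\sqrt{R/(6L\xi_{\rm s})}$.

\subsection{Effect of the nonlinearity}
\label{s:nl}

When the front reaches a given radius, the center may long since have
saturated, so the use of $\phi_0$ needs justification.
Let $\phi$ solve Eq.~(\ref{KG}) with the same Cauchy data as $\phi_0$ at a
time $t_0\le0$, where $|t_0|=O(L^{2/3})$.
We prove the following statement under condition~(\ref{weak}).

{\it Take any family of closed curves on the part $\eta\le\eta_*$ of the
front, with total length and number bounded by a power of $L$.
With probability tending to one as $L\to\infty$, the fields $\phi$ and
$\phi_0$ have the same winding number on every one of these curves.}

This covers the circles of Eq.~(\ref{w2}), and all plaquettes of a fine grid
used to detect vortices.
The proof is a weighted energy estimate.

We first construct the weight.
Let $W=\Phi/2$ for $\delta\ge0$.
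For $\delta<0$, let $W=\Phi(\sqrt{t/b},t)/2$ if $t>0$, and $W=0$ otherwise.
On the critical line $\Psi=t(s-T/\sqrt b)-s^3/12$, so $W$ is a nondecreasing
function of $t$ alone where $\delta<0$.
The function $W$ is locally Lipschitz, and $W\ge\Phi/2$ because $\Phi$ does
not increase with $r$.
By Eq.~(\ref{HJ}), almost everywhere
\begin{equation}\label{W}
\partial_tW\ge0,\qquad(\partial_tW)^2-|\nabla W|^2\ge\delta_+ ,
\end{equation}
where $\delta_+=\max(\delta,0)$.
Hence $W$ does not decrease along future-directed causal curves.

Let $\Omega$ be the union of the backward light cones, down to $t_0$, of the
front points with $\eta\le\eta_*$.
These points have $\delta\ge0$ and $W=L/2$, so $W\le L/2$ throughout
$\Omega$.
This is the step that fails beyond the horizon.

In $\Omega$, the variance of $\phi_0$ is at most $e^{2W+O(L^{2/3})}$.
At a given point, $|\phi_0|^2$ exceeds $L^2$ times its variance with
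probability $e^{-L^2}$.
Moreover, the finite sum (\ref{phi0}) has gradient at most $e^{O(L)}$ with
probability tending to one.
A union bound over a grid of $e^{O(L)}$ points therefore gives, with
probability tending to one,
\begin{equation}\label{B}
|\phi_0|\le Be^W\ \mbox{in }\Omega,\qquad1\le B=e^{O(L^{2/3})}.
\end{equation}

The difference $\chi=\phi-\phi_0$ has zero initial data and obeys
\begin{equation}\label{chi}
\partial_t^2\chi-\nabla^2\chi=\delta\,\chi+f,\qquad f=-g|\phi|^2\phi .
\end{equation}
Writing $\dot\chi=\partial_t\chi$, we define
\begin{eqnarray}
{\cal E}&=&|\dot\chi|^2+|\nabla\chi|^2+(1+|\delta|)|\chi|^2,\nonumber\\
\bm J&=&-2\,{\rm Re}(\dot\chi^*\nabla\chi).
\end{eqnarray}
Equation~(\ref{chi}) implies
\begin{equation}
\partial_t{\cal E}+\nabla\cdot\bm J\le4\delta_+|\chi||\dot\chi|
+2{\cal E}+|f|^2 .
\end{equation}
Where $\delta>0$, completing the square in $\nabla\chi$ and using
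Eq.~(\ref{W}) gives
\begin{eqnarray}
\dot W{\cal E}+\nabla W\cdot\bm J&\ge&
\left(\dot W-\frac{|\nabla W|^2}{\dot W}\right)|\dot\chi|^2
+\dot W\delta|\chi|^2\nonumber\\
&\ge&2\delta\,|\chi||\dot\chi| .
\end{eqnarray}
Where $\delta<0$, the left-hand side is nonnegative.
Combining these inequalities, we obtain
\begin{equation}\label{energy}
\partial_t(e^{-2W}{\cal E})+\nabla\cdot(e^{-2W}\bm J)
\le e^{-2W}(2{\cal E}+|f|^2).
\end{equation}

Suppose that $|\chi|\le e^W$ in $\Omega$ up to some time.
Up to that time, $|f|\le8gB^3e^{3W}\le8gB^3e^Le^W$.
We integrate Eq.~(\ref{energy}) over the backward cone of a point
$p\in\Omega$.
The lateral flux is outgoing, since $|\bm J|\le{\cal E}$.
The cone has size $O(L^{2/3})$, and $W\le W(p)$ in it.
Gronwall's inequality then bounds the $H^1$ norm of $\chi$ on every time slice
of the cone by $ge^{L+W(p)+O(L^{2/3})}$.

To obtain a pointwise bound, we invert the left-hand side of Eq.~(\ref{chi}).
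On a slice of radius $\rho$, the free retarded propagator is
$(2\pi)^{-1}(\rho^2-|\bm r-\bm r'|^2)^{-1/2}$, whose $L^{3/2}$ norm is
proportional to $\rho^{1/3}$.
The Sobolev inequality on this disk is
\begin{equation}
\|\chi\|_3\le{\rm const}\times\left(\rho^{-1/3}\|\chi\|_2
+\rho^{2/3}\|\nabla\chi\|_2\right).
\end{equation}
Since $|\delta|=O(L^{2/3})$ in the cone, H\"older's inequality yields
\begin{equation}\label{close}
|\chi(p)|\le ge^{L+O(L^{2/3})}e^{W(p)}
\le e^{-\epsilon L+O(L^{2/3})}e^{W(p)} .
\end{equation}
For large $L$ this is strictly stronger than the supposition.
By continuity, Eq.~(\ref{close}) holds in all of $\Omega$.

Finally, we bound $|\phi_0|$ from below on the curves.
In this paragraph, factors that are powers of $L$ are omitted.
On the front, $\phi_0$ has variance $e^L$, and the argument leading to
Eq.~(\ref{B}) bounds its gradient by $e^{L/2}$.
It therefore suffices to test $e^{\epsilon L/2}$ points along the curves.
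At each point, $|\phi_0|<2e^{(1-\epsilon)L/2}$ has probability
$e^{-\epsilon L}$.
Thus $|\phi_0|\ge e^{(1-\epsilon)L/2}>|\chi|$ on all the curves, with
probability tending to one.
The homotopy $\phi_0+\lambda\chi$, $0\le\lambda\le1$, has no zeros there,
which proves the statement.

\subsection{Gradual quench at a finite radius}
\label{s:finite}

The circles studied in Ref.~\cite{SKU} have $x=r^2/R^2$ of order unity, with
$\tau_{\rm Q}\sim\tau_{\rm c}$.
For them we return to Eq.~(\ref{full}).
This subsection is a formal WKB expansion for $R\gg\xi_{\rm s}$, for which we
give no error bound.
It is restricted to circles that the critical point reaches without having
been subsonic.

We use laboratory variables with $\hbar=2M=1$, and now write
$\delta=q_{\rm c}(r)-q(t)$.
Let $X\propto e^{\Phi/2}$, with azimuthal wave number $k$.
Equation~(\ref{full}) gives
\begin{equation}
\frac{(\partial_t\Phi)^2}{4}=y(q_{\rm c}-y),\qquad
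y=\delta-k^2+\frac{(\partial_r\Phi)^2}{4}.
\end{equation}
We put $\Phi=s\delta-G(s,r)$ with $\delta=\partial_sG$.
Then $\partial_t\Phi=|\dot q|s$ and
$\partial_r\Phi=q_{\rm c}'s-\partial_rG$.
Solving for $y$ at small $s$, we obtain
\begin{equation}
\partial_sG-k^2+\frac{(q_{\rm c}'s-\partial_rG)^2}{4}
=\frac{\dot q^2s^2}{4q_{\rm c}}+\frac{\dot q^4s^4}{16q_{\rm c}^3}+\cdots .
\end{equation}
To leading order in $k^2$, the solution with $G(0,r)=0$ is
$G=k^2s+\mu s^3/12+\gamma s^5/16+\cdots$, where
\begin{equation}
\mu=\frac{\dot q^2}{q_{\rm c}}-q_{\rm c}'^2,\qquad
5\gamma=\frac{\dot q^4}{q_{\rm c}^3}+\frac23q_{\rm c}'\mu' .
\end{equation}
The spectrum is proportional to $e^{-k^2s}$, so Eq.~(\ref{w2}) holds with
$\ell^2=2s$.
The threshold condition is $L=\mu s^3/6+\gamma s^5/4$.

For $q_{\rm c}=q_0(1-x)$ we have $\mu=\dot q^2(1-\eta^2)/q_{\rm c}$, with
$\eta=v_{\rm s}/v_{\rm m}=2(\tau_{\rm Q}/\tau_{\rm c})\sqrt{x(1-x)}$.
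The quintic term matters only near $\eta=1$, where
$\gamma=16q_0^3x(2-x)/[15R^4(1-x)]$.
With $s=\sigma R\xi_{\rm s}$, the threshold condition becomes
\begin{equation}\label{finite}
(1-\eta^2)\sigma^3+\frac{2(2-x)}{5(1-x)}\sigma^5=(1-x)\sigma_0^3 .
\end{equation}
For $x\to0$ this agrees with Eq.~(\ref{small}), which was derived
independently.

For $\eta<1$, Eq.~(\ref{super}) is simply multiplied by $(1-x)^{-1/6}$.
The sonic condition is first met at $\tau_{\rm Q}=\tau_{\rm c}$ and $x=1/2$,
where
\begin{equation}
\langle w^2\rangle=\frac{\zeta(3/2)}{8\sqrt\pi}
\left(\frac{2}{5L}\right)^{1/10}\left(\frac{R}{\xi_{\rm s}}\right)^{3/5}.
\end{equation}
At fixed $\tau_{\rm Q}/\tau_{\rm c}<1$ the corresponding power is
$(R/\xi_{\rm s})^{2/3}$.
The two powers are close, which is consistent with the observation in
Ref.~\cite{SKU} that the KZ law holds approximately almost up to
$\tau_{\rm c}$.

\subsection{Gradual quench with a plug potential}
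\label{s:plug}

With a plug, $q_{\rm c}$ is largest on a circle $r=r_0$, and the transition is
homogeneous along that circle~\cite{CRP,SKU}.
We return to Eq.~(\ref{KG}) and model a thin ring by the periodic strip
\begin{equation}
H=-\partial_r^2+b_{\rm p}(r-r_0)^2-r_0^{-2}\partial_\theta^2 .
\end{equation}
The heat kernel in Eq.~(\ref{K}) factorizes.
On $r=r_0$, its radial factor is proportional to
$e^{-\sqrt{b_{\rm p}}s}(1-e^{-4\sqrt{b_{\rm p}}s})^{-1/2}$.
The exponential merely shifts $t$ by $\sqrt{b_{\rm p}}$, and the remaining
factor does not affect the leading Laplace asymptotics.
The threshold is therefore reached at $s=(6L)^{1/3}$ for any radial curvature
$b_{\rm p}$.
At this time the rest of the cloud is still below threshold.

For $L\to\infty$ at fixed $s/r_0^2$, the correlation function is
\begin{equation}
C(\theta)=\frac{\sum_{m}e^{-sm^2/r_0^2}\cos m\theta}
{\sum_{m}e^{-sm^2/r_0^2}},
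\end{equation}
where $m$ runs over the integers.
Equation~(\ref{rice}) then gives the complete crossover.
For $r_0^2\gg s$ we recover Eq.~(\ref{super}) with $\eta=0$.
For $r_0^2\ll s$ we have $C\simeq1-2e^{-s/r_0^2}(1-\cos\theta)$ and
$\langle w^2\rangle\simeq e^{-s/r_0^2}$, a finite-size suppression of the kind
discussed for superconducting rings~\cite{Weir}.
In laboratory units, the plug preserves the KZ law up to
\begin{equation}
\tau_{\rm Q}\sim\frac{\hbar}{q_0\sqrt{6L}}
\left(\frac{r_0}{\xi_{\rm s}}\right)^3,
\end{equation}
to be compared with $\tau_{\rm c}=(\hbar/q_0)R/\xi_{\rm s}$ without it.

\section{Conclusions}
\label{s:conc}

We have derived the statistics of spin vortex formation in a slowly quenched,
trapped ferromagnetic BEC in the weak-noise limit.
A single equation, Eq.~(\ref{front}), determines the winding-number variance
[Eq.~(\ref{w2})] and the vortex density [Eq.~(\ref{nv})].
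They interpolate between the KZ law, a sonic law with exponent $1/5$, and a
stretched exponential.
The velocity that decides causality is that of the delayed magnetization
front.
This front remains supersonic, and keeps overtaking vortices, until it catches
up with the critical point at the horizon (\ref{horizon}).
Up to that radius the nonlinear field has the same winding numbers as the
linear one.

These results are established for the critical theory (\ref{KG}).
Its reduction from the spinor equation is the usual long-wavelength
approximation, and the extension in Sec.~\ref{s:finite} is formal.
The averages refer to the Gaussian field at the threshold.
We have not treated the front beyond the horizon, or the annihilation and
escape of vortices after saturation.
For the parameters of Ref.~\cite{SKU}, $R/\xi_{\rm s}$ is only a few hundred
and the regimes are not widely separated, so corrections to the asymptotic
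formulas may be appreciable there.

\end{document}
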